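\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\sigma}
\newcommand{\cu}{\subseteq}
\newcommand{\G}{\Gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\Om}{\Omega}
\newcommand{\wh}{\widehat}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mscr}{\mathscr}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\hull}{hull}

\begin{document}

\title{Roller boundaries beyond local convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
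We show that every complete median space equals its medianisation, and that its zero-completion is the space of its measurable ultrafilters. These statements were known under local convexity or a separation hypothesis. We then give necessary and sufficient conditions for each conclusion of Fioravanti's theorem on Roller compactifications. In particular, a complete median space has a median compactification if and only if its intervals are compact. Finally, the Roller compactification is locally convex whenever the covering numbers of intervals satisfy $\int_0\log\log N(\eps)\,d\eps<+\infty$. This condition is sharp: beyond it there are compact geodesic median spaces in which every halfspace is dense.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

This paper determines how far the Roller compactification of a median space, and the duality with measured walls that underlies it, extend into infinite rank. Fioravanti \cite{Fio} established both for complete median spaces that are locally convex. We remove that assumption wherever this is possible, and we find the sharp threshold for the conclusion that can fail without it.

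In a metric space $X$, the \emph{interval} $I(x,y)$ is the set of points $z$ with $d(x,z)+d(z,y)=d(x,y)$. The space is \emph{median} if the three intervals spanned by any $x,y,z\in X$ have exactly one common point $m(x,y,z)$. A subset is \emph{convex} if it contains the interval between any two of its points, and $X$ is \emph{locally convex} if each point has arbitrarily small convex neighbourhoods. Real trees, vertex sets of ${\rm CAT}(0)$ cube complexes and finite rank median spaces are locally convex. The median spaces $\ell^1$ and $L^1([0,1])$ are not.

Chatterji, Dru\c tu and Haglund \cite{CDH} put a measure on the walls of any median space $X$. They also embedded $X$ isometrically into its \emph{medianisation} $\mc{M}(X)$, a space of consistent orientations of these walls. By Theorem~A in \cite{Fio}, the embedding is onto when $X$ is complete and locally convex. The proof relies on almost every halfspace being at positive distance from a given point outside it, which is false in $L^1([0,1])$. The conclusion, however, always holds.

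\begin{thmintro}\label{A}
Every median space $X$ is dense in $\mc{M}(X)$. In particular, $X=\mc{M}(X)$ whenever $X$ is complete.
\end{thmintro}

The \emph{zero-completion} $\overline X$ is the inverse limit of the intervals of $X$ \cite{BM,Fio}. Suppose that $X$ is complete and locally convex and has compact intervals. Theorem~C in \cite{Fio} then says that $\overline X$ is a compact, locally convex median algebra, called the \emph{Roller compactification}, in which $X$ is convex and dense. It also says that the inclusion is an embedding when $X$ is connected and locally compact. Under the same standing assumptions, \cite{Fio} identifies $\overline X$ with the horofunction compactification and with a space of measurable ultrafilters. The latter carries a metric with values in $[0,+\infty]$, whose finite-distance classes are the \emph{components} of $\overline X$.

Chatterji and Messaci \cite{CM} have recently treated complete median spaces of any rank that have what they call the strict separation property. For these they show that $\overline X$ is a compactification agreeing with an ultrafilter model (Theorem~3.18 in \cite{CM}), and that its components are complete median spaces. We need no assumption of convexity, separation or compactness to describe $\overline X$.

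\begin{thmintro}\label{B}
Let $X$ be a complete median space.
\begin{enumerate}
\item The inclusion of $X$ into the topological median algebra $\overline X$ is a continuous morphism with convex, dense image.
\item The median algebra $\overline X$ is canonically isomorphic to that of measurable ultrafilters modulo null sets. Every component is convex and is a complete median space, and $X$ is a component.
\item The identity of $X$ extends to a topological embedding of $\overline X$ into the horofunction compactification.
\end{enumerate}
\end{thmintro}

Convexity of $X$ in $\overline X$ is an algebraic fact, proved in full generality in \cite{Fio}. Three conclusions of Fioravanti's theorem remain: compactness, local convexity and the embedding property. We characterise each of them.

A \emph{median compactification} of $X$ is an injective continuous morphism with dense image from $X$ to a compact topological median algebra. An \emph{edge} is an interval with exactly two points. We call an interval $I$ \emph{diffuse} if it is not a point and every convex subset of $I$ with nonempty interior in $I$ is dense in $I$.

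\begin{thmintro}\label{C}
Let $X$ be a complete median space.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $\overline X$ is compact;
\item the intervals of $X$ are compact;
\item $\overline X$ is the whole horofunction compactification;
\item $X$ has a median compactification.
\end{enumerate}
In this case, $\overline X$ is the only median compactification of $X$.
\item The following are equivalent, and they imply the conditions in part~1:
\begin{enumerate}
\item $\overline X$ is locally convex;
\item the intervals of $X$ are locally convex;
\item distinct points of $X$ have disjoint convex neighbourhoods;
\item no interval of $X$ is diffuse.
\end{enumerate}
\item Suppose that intervals are compact. Then $X\hookrightarrow\overline X$ is a topological embedding if and only if $X$ is proper and the edges meeting any given bounded set have bounded length.
\end{enumerate}
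\end{thmintro}

Thus no construction can produce median compactifications for a larger class of complete median spaces. The new point in part~1 is that (d) implies (b). That (b) implies (a) is Lemma~4.12 in \cite{Fio}, and uniqueness statements of the same kind appear in \cite{Meg} and, for cube complexes, in \cite{Teh}. In part~2, the fact that separation forces compactness is close to the results of \cite{CM} mentioned above.

By part~2, the hypothesis of compact intervals can be deleted from Fioravanti's theorem. One would prefer to delete local convexity instead, and so we are led to ask: \emph{is a Roller compactification always locally convex?} The answer depends on the size of the intervals. Let $N(S,\eps)$ be the least number of sets of diameter at most $\eps$ that cover $S$.

\begin{thmintro}\label{D}
\begin{enumerate}
\item Let $X$ be a complete median space in which every interval $I$ satisfies
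\begin{equation}\label{loglog}
\int_0^1\log\log\big(e\cdot N(I,\eps)\big)\,d\eps<+\infty .
\end{equation}
Then $\overline X$ is compact and locally convex. If $X$ is locally compact, it is itself locally convex.
\item Let $\phi\colon(0,1]\to[1,+\infty)$ be non-increasing, with $\int_0^1\log\phi=+\infty$. There is a compact geodesic median space $Y$ of diameter $1$, with $N(Y,\eps)\leq\eps^{-\phi(\eps)}$ for all small $\eps$, in which the convex hull of every nonempty open set is $Y$. In particular, every halfspace of $Y$ is dense and $\overline Y=Y$ is not locally convex.
\end{enumerate}
\end{thmintro}

The two parts match. For any non-increasing $\phi\geq1$, the bound $N(I,\eps)\leq\eps^{-\phi(\eps)}$ at small scales forces local convexity of $\overline X$ \emph{if and only if} $\log\phi$ is integrable. One can think of $\phi(\eps)$ as the dimension at scale $\eps$. In finite rank it can be taken constant, by Proposition~2.19 in \cite{Fio}. It may grow like $\exp\big(\eps^{-1}|\log\eps|^{-a}\big)$ precisely when $a>1$.

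Lawson \cite{Law} constructed a compact connected distributive topological lattice with no nonconstant continuous homomorphism to $[0,1]$. Part~2 shows that the same phenomenon occurs in the presence of a median metric.

The proof of Theorem~\ref{D} borrows two ideas. In part~1 we form random unions of small sets, with a law chosen by the variational problem that defines log-optimal portfolios; see Chapter~16 in \cite{CT}. In part~2 we use Lipschitz functions on an infinite product of more and more concentrated spaces, in the spirit of Chapter~$3\frac12$ in \cite{Gro}. Our factors are expanders, whose concentration goes back to \cite{AM}.

\medskip
{\bf Structure of the paper.} Section~\ref{prelim} collects the results that we quote on median spaces. In Section~\ref{duality} we approximate measurable ultrafilters by points and deduce Theorems~\ref{A} and~\ref{B}. Section~\ref{topology} contains the proof of Theorem~\ref{C}, and Section~\ref{entropy} that of Theorem~\ref{D}.

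\section{Preliminaries.}\label{prelim}

\subsection{Median algebras and median spaces.}

The facts in this subsection can be found in \cite{Rol,CDH,Bow} and in Section~2.1 of \cite{Fio}. In a median algebra, $I(x,y)$ is the set of $z$ with $m(x,y,z)=z$. We write $\hull(S)$ for the convex hull of $S$. A \emph{halfspace} is a nonempty convex set $\mf{h}$ with nonempty convex complement $\mf{h}^*$. Finite sets generate finite subalgebras. By Helly's Theorem, finitely many pairwise-intersecting convex sets have a common point.

For $I=I(x,y)$, the map $\pi_I:=m(x,y,\cdot)$ is a morphism onto $I$ that depends only on $I$. In a median space it is $1$-Lipschitz, and
\begin{equation}\label{gate}
d(z,w)=d(z,\pi_I(z))+d(\pi_I(z),w)\qquad\text{for all }w\in I.
\end{equation}
A \emph{topological median algebra} has a Hausdorff topology for which $m$ is continuous. Median spaces are examples. In a topological median algebra, closures of convex sets are convex. Every $L^1$ space is median, with the pointwise median, and so is each of its median subalgebras.

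From now on, $X$ is a median space and $\HH$ is its set of halfspaces. For $x,y\in X$ and $S\cu X$, we set
\[\s_x:=\{\mf{h}\in\HH\mid x\in\mf{h}\},\quad \HH(x|y):=\s_y\setminus\s_x,\quad \HH_S:=\bigcup_{u,v\in S}\HH(u|v).\]
Note that $\HH_S=\HH_{\hull(S)}$. In particular, $\HH_I=\HH(x|y)\sqcup\HH(y|x)$ for $I=I(x,y)$.

An \emph{ultrafilter} is a set of pairwise-intersecting halfspaces that contains $\mf{h}$ or $\mf{h}^*$ for each $\mf{h}\in\HH$. Every set of pairwise-intersecting halfspaces is contained in an ultrafilter. Ultrafilters form a median algebra under majority vote, and $x\mapsto\s_x$ is an injective morphism.

\subsection{The measure on halfspaces.}\label{measure}

Let $\mscr{B}$ be the $\s$-algebra generated by the sets $\HH(x|y)$. It carries a measure $\nu$, invariant under $\mf{h}\mapsto\mf{h}^*$, with $\nu(\HH(x|y))=d(x,y)$; see Section~5 in \cite{CDH} and Theorem~2.17 in \cite{Fio}.

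We call $E\cu\HH$ \emph{measurable} if each $E\cap\HH(x|y)$ lies in the $\nu$-completion of $\mscr{B}$. These are the ``morally measurable'' sets of \cite{Fio}. They form a $\s$-algebra, on which
\[\wh\nu(E):=\sup\{\nu(E\cap\HH_F)\mid F\cu X\text{ finite}\}\]
is a complete measure. For measurable ultrafilters $\s,\tau$, set
\[d(\s,\tau):=\wh\nu(\s\setminus\tau)=\tfrac12\,\wh\nu(\s\triangle\tau)\in[0,+\infty].\]
Identifying ultrafilters at distance zero gives a median algebra $\overline{\mscr{M}}(X)$. Its \emph{components} are the classes of the relation $d<+\infty$. We write $\mscr{M}(X)$ for the component containing the ultrafilters $\s_x$.

The medianisation $\mc{M}(X)$ consists of the classes of ultrafilters $\s$ for which $\s\triangle\s_x$ lies in $\mscr{B}$ and has finite $\nu$-measure. There are isometric inclusions $X\cu\mc{M}(X)\cu\mscr{M}(X)$. For all of this, see Section~3 in \cite{Fio}; none of it requires local convexity.

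We will often \emph{view an interval as a lattice of sets}. Given $I=I(x,y)$, put $P:=\HH(x|y)$ and identify $z\in I$ with $\s_z\cap P$. Then $I$ is a family of measurable subsets of $P$ containing $\emptyset$ and $P$. It is closed under intersections and unions, which are the operations $m(x,\cdot,\cdot)$ and $m(y,\cdot,\cdot)$. Moreover,
\[d(A,B)=\nu(A\triangle B),\qquad I(A,B)=\{C\in I\mid A\cap B\cu C\cu A\cup B\}.\]
Hence convex subsets of $I$ are sublattices, and monotone sequences in $I$ are Cauchy. Exchanging $x$ and $y$ reverses the order.

\subsection{The zero-completion.}

Let $\overline X$ be the set of families $\xi=(\xi_I)_I$ in the product of all intervals of $X$ such that $\pi_J(\xi_I)=\xi_J$ whenever $J\cu I$. It is a closed subalgebra of the product, hence a topological median algebra. The map $x\mapsto(\pi_I(x))_I$ is an injective continuous morphism, by which we regard $X$ as a subset of $\overline X$. We write $\pi_I(\xi):=\xi_I$. The next result holds for every median algebra.

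\begin{prop}[Lemma~4.3 and Corollary~4.4 in \cite{Fio}]\label{zero}
The subset $X$ is convex in $\overline X$, and $\pi_I(\xi)=m(x,y,\xi)$ for $I=I(x,y)\cu X$. There is a morphism $\xi\mapsto\s_\xi$ from $\overline X$ to the algebra of ultrafilters, extending $x\mapsto\s_x$, such that $\s_\xi\cap\HH_I=\s_{\pi_I(\xi)}\cap\HH_I$ for every interval $I\cu X$.
\end{prop}

It follows that each $\s_\xi$ is measurable and that
\begin{equation}\label{proj}
d(\pi_I(\xi),\pi_I(\eta))=\nu\big((\s_\xi\setminus\s_\eta)\cap\HH_I\big)\qquad\text{for all }\xi,\eta\in\overline X.
\end{equation}

\section{Duality for general median spaces.}\label{duality}

\subsection{Compact sets of halfspaces.}

Instead of studying how individual halfspaces sit in $X$, we use the topology that $\HH$ inherits from the product $2^X$, as in Roller's duality theory \cite{Rol}. Being convex and having convex complement are closed conditions in $2^X$. Therefore each $\HH(x|y)$ is compact, and so is $\HH_F$ for finite $F$. The sets $\s_z$ are clopen in $\HH$.

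\begin{lem}\label{regular}
Let $F\cu X$ be finite and let $E\cu\HH_F$ be measurable. For every $\eps>0$, there is a compact set $K\in\mscr{B}$ with $K\cu E$ and $\nu(E\setminus K)<\eps$.
\end{lem}
\begin{proof}
Consider the sets $E\in\mscr{B}$ contained in $\HH_F$ such that both $E$ and $\HH_F\setminus E$ have the stated property. They form a $\s$-algebra on $\HH_F$. Indeed, as $\nu(\HH_F)<+\infty$, a countable union of such sets is approximated by a finite union of compact sets, and its complement by a countable intersection of compact sets. This $\s$-algebra contains the clopen sets $\HH(u|v)\cap\HH_F$, so it contains every element of $\mscr{B}$ lying in $\HH_F$. Finally, a measurable subset of $\HH_F$ contains an element of $\mscr{B}$ of the same measure.
\end{proof}

\begin{lem}\label{helly}
Let $F\cu X$ be finite and nonempty. If $K\cu\HH_F$ is a compact set of pairwise-intersecting halfspaces, then $K\cu\s_z$ for some $z\in\hull(F)$.
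\end{lem}
\begin{proof}
The open sets $\s_s\times\s_s$, for $s\in X$, cover $K\times K$. Hence there is a finite set $S\cu X$ that meets $\mf{h}\cap\mf{k}$ for all $\mf{h},\mf{k}\in K$. Let $M$ be the finite subalgebra generated by $S\cup F$. The sets $\mf{h}\cap M$, for $\mf{h}\in K$, together with $\hull(F)\cap M$, form a finite family of convex subsets of $M$. They intersect pairwise, by the choice of $S$ and because each element of $\HH_F$ meets $F$. Helly's Theorem in $M$ gives the point $z$.
\end{proof}

\begin{prop}\label{approx}
Let $\s$ be a measurable ultrafilter, let $F\cu X$ be finite and nonempty, and let $\eps>0$. There is $z\in\hull(F)$ with $\nu\big((\s\setminus\s_z)\cap\HH_F\big)<\eps$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{regular} to $\s\cap\HH_F$, and then Lemma~\ref{helly} to the resulting compact set.
\end{proof}

\begin{lem}\label{components}
Every component of $\overline{\mscr{M}}(X)$ is convex and is a complete median space.
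\end{lem}
\begin{proof}
Convexity follows from the inclusion $m(\s,\tau,\rho)\setminus\s\cu\tau\setminus\s$. The map $\s\mapsto\frac12\one_{\s\triangle\s_0}$ is an isometric morphism from the component of $\s_0$ to $L^1(\HH,\wh\nu)$. So components are median spaces.

For completeness, it suffices to find a limit for any sequence with $\sum_n d(\s_n,\s_{n+1})<+\infty$. The halfspaces in the measurable set $\tau:=\liminf\s_n$ intersect pairwise, so $\tau$ lies in an ultrafilter $\s$. If $\mf{h}\in\s\setminus\tau$, then neither $\mf{h}$ nor $\mf{h}^*$ is in $\tau$. Thus $\mf{h}$ lies in $\s_n\triangle\s_{n+1}$ for infinitely many $n$. By the Borel--Cantelli Lemma, $\s\setminus\tau$ is null. Hence $\s$ is measurable and
\[d(\s,\s_n)=\wh\nu(\tau\setminus\s_n)\leq\sum_{k\geq n}d(\s_{k+1},\s_k)\longrightarrow0.\qedhere\]
\end{proof}

Since $X\cu\mc{M}(X)\cu\mscr{M}(X)$, the next result implies Theorem~\ref{A}.

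\begin{thm}\label{completion}
For every median space $X$, the space $\mscr{M}(X)$ is the metric completion of $X$.
\end{thm}
\begin{proof}
By Lemma~\ref{components}, we only have to show that $X$ is dense. Let $\s$ represent a point of $\mscr{M}(X)$, and fix $x\in X$ and $\eps>0$. As $\wh\nu(\s\setminus\s_x)$ is finite, there is a finite set $F\ni x$ with $\wh\nu\big((\s\setminus\s_x)\setminus\HH_F\big)<\eps$. Let $z$ be given by Proposition~\ref{approx}. Both $x$ and $z$ lie in $\hull(F)$, so $\s_x$ and $\s_z$ agree outside $\HH_F$. It follows that $d(\s,\s_z)<2\eps$.
\end{proof}

\subsection{Ultrafilters and horofunctions.}

Fix $o\in X$ and put $b_z:=d(z,\cdot)-d(z,o)$ for $z\in X$. The \emph{horofunction compactification} $X^h$ is the closure of $\{b_z\mid z\in X\}$ in $\R^X$, with the topology of pointwise convergence. It is compact and Hausdorff.

\begin{proof}[Proof of Theorem~\ref{B}]
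In part~1, only density remains to be shown. Take $\xi\in\overline X$, intervals $I_1,\dots,I_k$ and $\eps>0$. Apply Proposition~\ref{approx} to $\s_\xi$ and to a finite set containing endpoints of all the $I_i$. By \eqref{proj}, the resulting point $z\in X$ satisfies $d(\pi_{I_i}(\xi),\pi_{I_i}(z))<\eps$ for every $i$.

For part~2, consider the morphism $\overline X\to\overline{\mscr{M}}(X)$ induced by $\xi\mapsto\s_\xi$. It is injective by \eqref{proj}. Let $\s$ be a measurable ultrafilter and let $I=I(x,y)$. Proposition~\ref{approx}, with $F=\{x,y\}$, gives points $z_n\in I$ such that
\[\nu\big((\s\triangle\s_{z_n})\cap\HH_I\big)=2\,\nu\big((\s\setminus\s_{z_n})\cap\HH_I\big)\longrightarrow0.\]
They form a Cauchy sequence. Its limit $\xi_I$ is the unique point of $I$ whose ultrafilter agrees with $\s$ almost everywhere on $\HH_I$. If $J\cu I$, then $\HH_J\cu\HH_I$, and uniqueness gives $\pi_J(\xi_I)=\xi_J$. Thus $\xi:=(\xi_I)_I$ lies in $\overline X$ and $d(\s,\s_\xi)=0$. This proves surjectivity. The assertions on components follow from Lemma~\ref{components} and Theorem~\ref{completion}.

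For part~3, given $\xi\in\overline X$ and $w\in X$, define
\[b_\xi(w):=d(p,w)-d(p,o),\qquad\text{where }p:=\pi_{I(o,w)}(\xi).\]
By \eqref{gate}, this agrees with the earlier definition when $\xi\in X$. The map $\xi\mapsto b_\xi$ is continuous, so it takes values in $X^h$ by part~1. For $I=I(x,y)$ and $w\in I$, we have
\[d(\pi_I(\xi),w)=b_\xi(w)-\tfrac12\big(b_\xi(x)+b_\xi(y)-d(x,y)\big).\]
This follows from \eqref{gate} when $\xi\in X$, and from density in general. Now suppose that a net satisfies $b_{\xi_\alpha}\to b_\xi$. Taking $w=\pi_I(\xi)$, we see that $\pi_I(\xi_\alpha)\to\pi_I(\xi)$ for every $I$, that is, $\xi_\alpha\to\xi$. So the map is injective and a homeomorphism onto its image.
\end{proof}

\section{The topology of the zero-completion.}\label{topology}

In this section, $X$ is a complete median space.

\subsection{Median compactifications.}

View an interval $I=I(x,y)$ as a lattice of subsets of $P$. Let $V\cu L^2(P,\nu)$ be the set of functions with values in $[0,1]$. We give $V$ the weak topology, in which it is compact, and we regard $I$ as a subset of $V$ via $A\mapsto\one_A$. For every measurable $A\cu P$, the function
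\begin{equation}\label{weak}
u\longmapsto\|u-\one_A\|_1=\int_A(1-u)\,d\nu+\int_{P\setminus A}u\,d\nu
\end{equation}
is weakly continuous on $V$. So the weak and metric topologies agree on $I$, and $I$ is compact as soon as it is weakly closed.

\begin{lem}\label{levels}
Let $L\cu I$ be a sublattice that is closed in the metric topology, and let $u$ lie in its weak closure.
\begin{enumerate}
\item For $n\geq1$, the functions $u^n$ and $1-(1-u)^n$ lie in the weak closure of $L$.
\item Up to null sets, $A:=\{u=1\}$ and $B:=\{u>0\}$ are elements of $L$.
\item Every continuous morphism $f$ from $I$ to a compact topological median algebra $K$ satisfies $f(A)=f(B)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f\colon I\to K$ be as in part~3; for parts~1 and~2, take $K$ to be a point. Let $R$ be the closure in $V\times K$ of the graph of $f|_L$. Since $K$ is compact, there is $\kappa\in K$ with $(u,\kappa)\in R$. The operation
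\[(v,\lambda)\cdot(v',\lambda'):=\big(vv',\,m(f(x),\lambda,\lambda')\big)\]
on $V\times K$ preserves the graph of $f|_L$ and is continuous in each variable separately. Taking limits in one variable at a time shows that it preserves $R$. As $m(f(x),\kappa,\kappa)=\kappa$, we get $(u^n,\kappa)\in R$ for all $n$, and so $(\one_A,\kappa)\in R$.

Hence some net $C_\alpha\in L$ converges weakly to $\one_A$ and has $f(C_\alpha)\to\kappa$. By \eqref{weak}, we have $\nu(C_\alpha\triangle A)\to0$. Since $L$ is complete, it follows that $A\in L$ and $f(A)=\kappa$.

The same argument applies to the operation $\big(v+v'-vv',\,m(f(y),\lambda,\lambda')\big)$. It gives $(1-(1-u)^n,\kappa)\in R$, and then $B\in L$ and $f(B)=\kappa$.
\end{proof}

\begin{prop}\label{compact}
An interval $I\cu X$ is compact in each of the following cases.
\begin{enumerate}
\item It has an injective continuous morphism to a compact topological median algebra.
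\item It is locally convex.
\end{enumerate}
\end{prop}
\begin{proof}
Let $u$ lie in the weak closure of $I$, and let $A,B\in I$ be as in Lemma~\ref{levels}. It suffices to show that $A=B$, for then $u=\one_A\in I$. In case~1, this is immediate from part~3 of the lemma.

In case~2, let $L$ be a closed convex neighbourhood of $B$ in $I$. The functions $u_n:=1-(1-u)^n$ lie in the weak closure of $I$ and converge to $\one_B$ in $L^1$. Fix $n$ large. By \eqref{weak}, any net in $I$ converging weakly to $u_n$ is eventually in $L$. Applying Lemma~\ref{levels} to $L$ and $u_n$, we find that $A=\{u_n=1\}$ lies in $L$. Since $L$ can be chosen arbitrarily small, $A=B$.
\end{proof}

\begin{proof}[Proof of part~1 of Theorem~\ref{C}]
Condition (b) implies (a), as $\overline X$ is closed in the product of the intervals. By Theorem~\ref{B}, condition (a) is equivalent to (c) and implies (d). By Proposition~\ref{compact}, condition (d) implies (b).

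Now let $f\colon X\to K$ be a median compactification. Each interval $I=I(x,y)$ is compact, so $f$ maps it homeomorphically onto a closed set. The map $m(f(x),f(y),\cdot)$ sends $f(X)$, and hence $K$, into $f(I)$. Composing it with $(f|_I)^{-1}$, we obtain the unique continuous map $g_I\colon K\to I$ with $g_I\circ f=\pi_I$. The continuous morphism $g:=(g_I)_I$ satisfies $g\circ f=\mathrm{id}_X$. Its image is the closure of $X$ in the product of the intervals, which is $\overline X$.

If $g(\kappa)=g(\lambda)$, then $m(a,b,\kappa)=m(a,b,\lambda)$ for all $a,b\in f(X)$, and so for all $a,b\in K$. Taking $a=\kappa$ and $b=\lambda$ gives $\kappa=\lambda$. Thus $g$ is an isomorphism of compact median algebras.
\end{proof}

\subsection{Diffuse intervals.}

\begin{lem}\label{small sets}
View an interval $J$ as a lattice of subsets of a set $Q$ of measure $\ell>0$. Suppose that, for each $\delta>0$, there are $C_1,\dots,C_n\in J$ of measure less than $\delta$ whose union $U$ has measure greater than $\ell-\delta$. Then $J$ is diffuse.
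\end{lem}
\begin{proof}
We first produce large elements of $J$ with small intersection. For $p\in U$, let $D_p\in J$ be the union of those $C_i$ that do not contain $p$. Only finitely many sets arise in this way. If $q\in C_i$, then every $p\in U$ with $q\notin D_p$ lies in $C_i$. By Fubini's Theorem,
\[\int_U\nu(U\setminus D_p)\,d\nu(p)\leq\ell\delta.\]
So the set $G:=\{p\in U\mid\nu(U\setminus D_p)\leq\sqrt\delta\}$ satisfies $\nu(U\setminus G)\leq\ell\sqrt\delta$. For $p\in G$, we have $\nu(Q\setminus D_p)\leq\delta+\sqrt\delta$. The set $D:=\bigcap_{p\in G}D_p$ is disjoint from $G$, so $\nu(D)\leq\delta+\ell\sqrt\delta$.

Let $L\cu J$ be a closed convex neighbourhood of some $Z\in J$. If $\delta$ is small, $L$ contains all the sets $Z\cup C_i$ and all the sets $Z\cap D_p$ with $p\in G$. Being a sublattice, it contains $Z\cup U$ and $Z\cap D$. These converge to $Q$ and to $\emptyset$ as $\delta\to0$. Hence $L$ contains both endpoints of $J$, and $L=J$.
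\end{proof}

\begin{prop}\label{dichotomy}
An interval $I\cu X$ that is not locally convex contains a diffuse interval.
\end{prop}
\begin{proof}
View $I$ as a lattice of sets. Every nonempty $S\cu I$ has a supremum in $I$: it is the limit of an increasing sequence of finite unions of elements of $S$, chosen so that the limiting measure is as large as possible. Infima exist in the same way.

Let $Z\in I$ be a point with no basis of convex neighbourhoods. Let $A_\delta$ and $B_\delta$ be the infimum and the supremum of the open $\delta$-ball around $Z$ in $I$. As $\delta\to0$, they converge monotonically to elements $A\cu Z\cu B$. The intervals $I(A_\delta,B_\delta)$ are convex neighbourhoods of $Z$ of diameter $d(A_\delta,B_\delta)$, so $A\neq B$. Reversing the order if needed, we may assume that $B\neq Z$.

The interval $J:=I(Z,B)$ is the lattice of subsets of $Q:=B\setminus Z$ formed by the sets $C\cap Q$ with $C\in I$. If $d(C,Z)<\delta$, then $\nu(C\cap Q)<\delta$. Since $Q\cu B_\delta$, finitely many such sets cover $Q$ up to a set of measure less than $\delta$. By Lemma~\ref{small sets}, $J$ is diffuse.
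\end{proof}

\begin{proof}[Proof of part~2 of Theorem~\ref{C}]
Local convexity passes to products and subalgebras, so (b) implies (a). Since $\overline X$ is Hausdorff and $X\hookrightarrow\overline X$ is a continuous morphism, (a) implies (c). The endpoints of a diffuse interval cannot have disjoint convex neighbourhoods, so (c) implies (d). Proposition~\ref{dichotomy} shows that (d) implies (b). Finally, (b) implies that intervals are compact, by Proposition~\ref{compact}.
\end{proof}

\subsection{When the inclusion is an embedding.}

\begin{proof}[Proof of part~3 of Theorem~\ref{C}]
Fix $x\in X$. For each finite set $F$, the function $\xi\mapsto\nu\big((\s_\xi\setminus\s_x)\cap\HH_F\big)$ is continuous on $\overline X$ by \eqref{proj}. So $\xi\mapsto d(\s_\xi,\s_x)$ is lower semicontinuous. Since $X$ is a component, closed balls of $X$ are closed in the compact space $\overline X$.

Suppose that $X\hookrightarrow\overline X$ is an embedding. Then closed balls are compact, that is, $X$ is proper. Assume for a contradiction that there are edges $\{a_n,b_n\}$ with $(a_n)$ bounded and $d(a_n,b_n)\to+\infty$. We may suppose that $a_n\to a\in X$. The set $\HH(a_n|b_n)$ has a single element, namely $\{z\mid m(a_n,b_n,z)=b_n\}$. By \eqref{proj}, for each interval $I$ the distance between $\pi_I(a_n)$ and $\pi_I(b_n)$ is either $0$ or $d(a_n,b_n)$. As $I$ is bounded, it is eventually $0$. Hence $b_n\to a$ in $\overline X$ but not in $X$, a contradiction.

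Conversely, suppose that $X$ is proper and that the edges meeting the closed unit ball around $x$ have length at most $R$. The set
\[S:=\{z\in X\mid1\leq d(x,z)\leq1+R\}\]
is compact. We claim that it meets $I(x,y)$ whenever $d(x,y)>1$. Choose $a\in I(x,y)$ maximising $d(x,a)$ subject to $d(x,a)\leq1$. Then choose $b\in I(a,y)$ minimising $d(x,b)$ subject to $d(x,b)\geq1$. A point of $I(a,b)\setminus\{a,b\}$ would contradict one of these choices. So either $a=b$ or $\{a,b\}$ is an edge, and in both cases $b\in S$.

Let a net $y_\alpha\in X$ converge to $x$ in $\overline X$. Suppose that $d(x,y_\alpha)>1$ along a subnet. Passing to a further subnet, we find points $z_\alpha\in S\cap I(x,y_\alpha)$ converging to some $z\in S$. In $\overline X$ we then have
\[z=\lim m(x,y_\alpha,z_\alpha)=m(x,x,z)=x,\]
which is impossible. So $y_\alpha$ is eventually in the closed unit ball around $x$. The two topologies agree on this compact set, and hence $y_\alpha\to x$ in $X$.
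\end{proof}

\section{Covering numbers and local convexity.}\label{entropy}

\subsection{Unions of small sets.}

To rule out diffuse intervals, we must bound the measure of a union of small sets independently of their number. We use McDiarmid's inequality, Theorem~3.1 in \cite{McD}: if $\Phi$ is a function of $t$ independent random variables, and changing any one of them changes $\Phi$ by at most $c$, then
\[\mathbb{P}(\Phi\leq\mathbb{E}\Phi-s)\leq\exp\left(-\frac{2s^2}{tc^2}\right)\qquad\text{for all }s>0.\]

\begin{prop}\label{unions}
Let $(P,\nu)$ be a measure space of total mass $0<\ell<+\infty$. Let $L$ be a family of measurable sets that is closed under finite unions and totally bounded for the pseudo-metric $\nu(A\triangle B)$. Put
\[\psi(\eps):=\log_2\left(1+\ell^2\eps^{-2}\log N(L,\eps)\right).\]
If $A_1,\dots,A_n\in L$ have measure at most $\delta$, then, for every integer $r\geq0$,
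\[\nu(A_1\cup\dots\cup A_n)\leq2^{r+1}\delta+10\int_0^\ell\big(\psi(\eps)-r\big)_+\,d\eps.\]
\end{prop}
\begin{proof}
Let $A$ be the union of the $A_i$. For a probability vector $p=(p_1,\dots,p_n)$, set $g_p:=\sum_ip_i\one_{A_i}$. The function $p\mapsto\int_A\log g_p\,d\nu$ is a finite sum over the atoms of positive measure of the algebra generated by the $A_i$. It is continuous with values in $[-\infty,0]$, and it is finite at the uniform vector. Fix a vector $p$ that maximises it and write $g:=g_p$. Then $g>0$ almost everywhere on $A$.

The derivative of this function at $p$, in the direction of the $i$-th vertex of the simplex, is $\int_A(\one_{A_i}-g)/g\,d\nu$. It cannot be positive, so
\begin{equation}\label{optimal}
\int_{A_i}\frac{d\nu}{g}\leq\nu(A)\leq\ell\qquad\text{for every }i.
\end{equation}
For $k\geq1$, set
\[Q_k:=\{2^{-k-1}<g\leq2^{-k}\},\qquad\eps_k:=\nu(Q_k)/10.\]
By \eqref{optimal}, we have $\nu(A_i\cap Q_k)\leq2^{-k}\ell$ for every $i$.

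We claim that $\psi(\eps_k)\geq k$ whenever $\eps_k>0$. Choose $t:=2^{k-1}$ indices independently with law $p$, and let $U\in L$ be the union of the corresponding sets. A point $q\in Q_k$ lies in $U$ with probability $1-(1-g(q))^t$. Since $\frac14<tg(q)\leq\frac12$, this probability is at least $1-e^{-1/4}>\frac15$ and at most $\frac12$.

Fix $B\in L$ and put $\Phi:=\nu\big((U\triangle B)\cap Q_k\big)$. Each $q\in Q_k$ lies in $U\triangle B$ with probability at least $\frac15$, whether or not it lies in $B$. Thus $\mathbb{E}\Phi\geq2\eps_k$. Replacing one chosen index $i$ by $j$ alters $U$ only inside $A_i\cup A_j$, so it changes $\Phi$ by at most $c:=2^{1-k}\ell$. McDiarmid's inequality gives
\[\mathbb{P}\big(\nu(U\triangle B)\leq\eps_k\big)\leq\mathbb{P}(\Phi\leq\mathbb{E}\Phi-\eps_k)\leq\exp\big(-2^k\eps_k^2/\ell^2\big).\]
Now $L$ is covered by $N(L,\eps_k)$ closed balls of radius $\eps_k$, and $U$ always lies in one of them. Therefore $\log N(L,\eps_k)\geq2^k\eps_k^2/\ell^2$, which proves the claim.

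Since $\psi$ is non-increasing, the claim shows that $\eps_k$ is at most the length of $\{\eps\in(0,\ell]\mid\psi(\eps)\geq k\}$. Summing over $k>r$, we obtain
\[\nu\big(\{0<g\leq2^{-r-1}\}\big)=10\sum_{k>r}\eps_k\leq10\int_0^\ell\big(\psi(\eps)-r\big)_+\,d\eps.\]
On the other hand, $\int g\,d\nu\leq\delta$, so $\nu(\{g>2^{-r-1}\})\leq2^{r+1}\delta$. These two sets cover $A$ up to a null set.
\end{proof}

\begin{proof}[Proof of part~1 of Theorem~\ref{D}]
By part~2 of Theorem~\ref{C}, the first assertion follows if no interval is diffuse. Suppose that $J$ is a diffuse interval of length $\ell$, and view it as a lattice of sets. By \eqref{loglog}, $J$ is totally bounded. The function $\psi$ associated with $L=J$ satisfies
\[\psi(\eps)\leq\log_2(1+\ell^2\eps^{-2})+\log_2\log\big(e\cdot N(J,\eps)\big),\]
so it is integrable on $(0,\ell]$.

Given $\delta>0$, consider the elements of $J$ that are contained in a finite union of elements of measure at most $\delta$. They form a convex neighbourhood of $\emptyset$, which must be dense in $J$. In particular, their measures come arbitrarily close to $\ell$. Proposition~\ref{unions} yields
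\[\ell\leq2^{r+1}\delta+10\int_0^\ell\big(\psi(\eps)-r\big)_+\,d\eps\qquad\text{for all }r\geq0.\]
Letting first $\delta\to0$ and then $r\to+\infty$, we get $\ell=0$, a contradiction.

Finally, suppose that $X$ is locally compact, and let $x\in X$. For small $\eps$, the set $\{z\in X\mid\eps\leq d(x,z)\leq2\eps\}$ is compact. So it is disjoint from some convex neighbourhood $W$ of $x$ in $\overline X$. The interval between two points of the open ball $B(x,\eps)$ lies in $B(x,2\eps)$. It follows that $W\cap B(x,\eps)$ is a convex neighbourhood of $x$ in $X$.
\end{proof}

\subsection{Compact median spaces with dense halfspaces.}

We use the Margulis expanders; see \cite{GG} and Theorem~8.2 in \cite{HLW}. For each $q\geq2$, there is a connected $8$-regular multigraph with $q^2$ vertices whose second largest adjacency eigenvalue is at most $5\sqrt2$. For $q=1$ we take a single vertex.

Give the vertex set the path metric and the uniform probability measure. By the variational description of the second eigenvalue, a $\lambda$-Lipschitz function $f$ has variance at most $4\lambda^2/(8-5\sqrt2)\leq9\lambda^2$. Hence
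\begin{equation}\label{poincare}
\|f-\mathbb{E}f\|_1\leq3\lambda.
\end{equation}

Fix $\phi$ as in part~2 of Theorem~\ref{D}, and set $\phi(\eps):=\phi(1)$ for $\eps>1$. Let $s_0:=0$. For $n\geq1$, let $s_n$ be the largest integer with
\[4^{s_n}\leq\max\left\{1,\tfrac12\,\phi(24\cdot2^{-n})\right\}.\]
The integers $t_k:=s_k-s_{k-1}$ are non-negative. On $[24\cdot2^{-n},48\cdot2^{-n}]$ we have $\log\phi\leq(s_n+2)\log4$. Since $\log\phi$ is not integrable, it follows that
\begin{equation}\label{diverge}
\sum_{k\geq1}2^{-k}t_k=\frac12\sum_{n\geq1}2^{-n}s_n=+\infty.
\end{equation}

Let $(\G_k,d_k)$ be the vertex set of the above graph with $4^{t_k}$ vertices. Let $\Om:=\prod_{k\geq1}\G_k$, with the product probability measure. We define $Y\cu L^1(\Om)$ to be the set of functions $f$ such that:
\begin{itemize}
\item $0\leq f\leq1$;
\item for every $k$, the function $f$ is $2^{-k}$-Lipschitz in the $k$-th coordinate, for almost every value of the other coordinates.
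\end{itemize}
The set $Y$ is closed in $L^1(\Om)$, since both conditions survive almost everywhere convergence. It is stable under pointwise maxima and minima, and it contains the straight segment between any two of its points. So $Y$ is a complete geodesic median space. It has diameter $1$ and is the interval between the constant functions $0$ and $1$.

\begin{lem}\label{Y small}
We have $N(Y,\eps)\leq\eps^{-\phi(\eps)}$ for all small $\eps$. In particular, $Y$ is compact.
\end{lem}
\begin{proof}
For $f\in Y$, let $E_nf$ be the average of $f$ over the coordinates of index greater than $n$. Then $E_kf$ is $2^{-k}$-Lipschitz in the $k$-th coordinate, and its average over that coordinate is $E_{k-1}f$. By \eqref{poincare}, we have $\|E_kf-E_{k-1}f\|_1\leq3\cdot2^{-k}$. Since $E_nf\to f$ in $L^1$, this gives
\begin{equation}\label{tail}
\|f-E_nf\|_1\leq3\cdot2^{-n}.
\end{equation}

Given a small $\eps$, choose $n$ with $12\cdot2^{-n}\leq\eps<24\cdot2^{-n}$. Partition $[0,1]$ into $\lceil2/\eps\rceil$ segments of length at most $\eps/2$. Each $E_nf$ is a function on $\G_1\times\dots\times\G_n$, a set with $4^{s_n}$ elements. Sort the functions $f\in Y$ according to the segment that contains each value of $E_nf$. By \eqref{tail}, every class has diameter at most $\eps/2+6\cdot2^{-n}\leq\eps$. For small $\eps$ we have $\lceil2/\eps\rceil\leq\eps^{-2}$ and $\phi(24\cdot2^{-n})\geq2$, so
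\[N(Y,\eps)\leq\eps^{-2\cdot4^{s_n}}\leq\eps^{-\phi(24\cdot2^{-n})}\leq\eps^{-\phi(\eps)}.\qedhere\]
\end{proof}

\begin{lem}\label{peaks}
For every $\delta>0$, the constant function $1$ is the maximum of finitely many elements of $Y$ of norm less than $\delta$.
\end{lem}
\begin{proof}
For $v\in\G_1\times\dots\times\G_n$, set
\[\rho_v(\omega):=\sum_{k=1}^n2^{-k}d_k(v_k,\omega_k),\qquad u_v:=e^{-\rho_v}.\]
Each $u_v$ lies in $Y$, and $\max_vu_v=1$.

A ball of radius $t_k/4$ in $\G_k$ has at most $9^{t_k/4}\leq2^{t_k}$ vertices. If $t_k\geq1$, this is at most half of $\G_k$. Since the coordinates are independent,
\[\|u_v\|_1\leq\prod_{k=1}^n\frac{1+\exp(-2^{-k}t_k/4)}{2},\]
where the factors with $t_k=0$ equal $1$. The right-hand side does not depend on $v$, and it tends to $0$ as $n\to+\infty$ by \eqref{diverge}.
\end{proof}

\begin{proof}[Proof of part~2 of Theorem~\ref{D}]
In view of Lemma~\ref{Y small}, it remains to study convex hulls. Let $C\cu Y$ be a convex set containing the open $\delta$-ball around some $f\in Y$. The maximum and the minimum of two functions lie in the interval between them, so $C$ is stable under these operations.

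Let $u_v$ be the functions given by Lemma~\ref{peaks}. The elements $\max\{f,u_v\}$ and $\min\{f,1-u_v\}$ of $Y$ are at distance at most $\|u_v\|_1<\delta$ from $f$, so they lie in $C$. The maximum of the first family is $1$ and the minimum of the second is $0$. Hence $C\supseteq I(0,1)=Y$.

In particular, the complement of a halfspace has empty interior, so every halfspace is dense. Finally, the compact space $Y$ is dense in $\overline Y$, so $Y\hookrightarrow\overline Y$ is a homeomorphism.
\end{proof}

\begin{rmk}
There are unbounded examples as well. Let $\widetilde Y\cu L^1(\Om)$ be defined like $Y$, without the condition $0\leq f\leq1$. It is a complete geodesic median space and \eqref{tail} still holds. So $\widetilde Y$ is proper, and $\R$ acts on it cocompactly by adding constants.

Every convex set $C\cu\widetilde Y$ with nonempty interior is dense. Indeed, bounded functions are dense in $\widetilde Y$ by truncation, so $C$ has a bounded interior point $f$. Let $R\geq\|f\|_\infty$. The functions $\max\{f,R-\rho_v\}$ have maximum $R$ and lie within $2Re^{2R}\|u_v\|_1$ of $f$. Taking $n$ large gives $R\in C$, and likewise $-R\in C$. So $C$ contains every bounded element of $\widetilde Y$.

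By Theorems~\ref{B} and~\ref{C}, the space $\widetilde Y$ still embeds into its Roller compactification, and the latter agrees with the ultrafilter and horofunction models.
\end{rmk}

\end{document}
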